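# Crossing the Boundaries of the Hadronic Phase in the Strangeness including Statistical Bootstrap Model (S-SBM)

Claude

*Autonomous unpublished manuscript*

**Abstract**

The S-SBM has so far furnished particle multiplicities only up to its critical surface, and sources have been placed relative to that surface by assuming a value of the bag constant. We remove both restrictions. The model is solved in the thermodynamic limit on both sides of the surface, with baryon number, strangeness, electric charge and partial strangeness equilibrium included. Beyond the surface exactly one macroscopic fireball appears, and the multiplicities acquire one explicit extra term. We then prove that, at given fugacities, three primary multiplicities determine uniquely the temperature, the volume, the bag constant and the side of the surface on which the source lies. We also obtain an elementary inequality which certifies a crossing whatever the bag constant, the input spectrum and $\gamma_s$ may be. Finally, crossing the surface is shown to deplete primary pions. All results are analytic, and no new fit to data is performed.

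## 1. Introduction

A thermal model reduces the many multiplicities recorded in a high energy collision to a temperature, a volume and a few fugacities. The ideal hadron gas does this with considerable success [1,2]. It has no boundary of its own, however, so the position of a source relative to the end of the hadronic phase must be judged from outside information.

The statistical bootstrap model [3-6] does have a boundary. Kapoyannis, Ktorides and Panagiotou extended it to strangeness [7] and then to partial strangeness equilibrium [8]. In [8] they found that the NA35 $S+S$ data, with pions excluded, lie outside the hadronic domain with a quoted probability of 74%, and they associated the observed pion excess with this crossing. They later added an isospin fugacity and analysed $S+Ag$ [9] and $Pb+Pb$ [10].

These analyses have two limitations. First, they have no multiplicities for a source beyond the surface. A crossing is inferred when the fit runs into the boundary, and the outer region is explored by raising the critical temperature $T_0$ by hand. Second, the verdict rests on the assumed value $B^{1/4}=235$ MeV of the bag constant. Later fits with Hagedorn states compared preset values of the limiting temperature [11], and in them freeze-out also takes place below it.

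Parts of the picture beyond the surface are known. Frautschi [4] and Carlitz [12] recognised that one heavy fireball can take up most of the energy. The decay of an isolated fireball was treated analytically in [13] and numerically, with conserved charges, in [14]. Its action as a thermostat was discussed in [15]. In probability theory, Grosskinsky [16] showed for lattice gases with several conservation laws that excess densities condense along the normal to the boundary of the grand canonical domain. We borrow that geometrical idea, although his theorems do not cover a relativistic fireball gas or the multiplicities of species which are not conserved.

Our aim is twofold: to derive the S-SBM multiplicities at all densities, and to invert them without assuming a bag constant. To our knowledge neither has been done before. The inversion uses the classical theory of sign changes under integral transforms [17,18].

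Section 2 gives the solution on both sides of the surface. Section 3 shows how a source is located, and Section 4 draws the consequences for the $S+S$ analysis. Section 5 assesses the results. The proofs are in Appendices A, B and C.

## 2. The S-SBM on both sides of the critical surface

We keep the model of [7-9], including its Boltzmann statistics. The input is a finite list of hadrons with masses $m_i\ge m_0>0$, degeneracies $g_i>0$ and integer vectors $q_i$. The entries of $q_i$ are baryon number, strangeness, electric charge and $|s|$, the number of strange quarks plus antiquarks. The fugacities are $\lambda_i=e^{\alpha\cdot q_i}$, and the one conjugate to $|s|$ is $\gamma_s$.

Any entry may be dropped; dropping $|s|$ gives full strangeness equilibrium. A meson with hidden strangeness is listed twice, with $|s|=0$ and $|s|=2$ and the appropriate weights. We assume that the $q_i$ span the charge space and that the list contains the $\pi^0$, for which $q_i=0$.

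With $\beta=1/T$, the bootstrap equation and the input function are

$$\varphi=2G-e^G+1,\tag{1}$$

$$\varphi=\sum_i\varphi_i,\qquad \varphi_i(\beta,\alpha)=\frac{g_i\lambda_i\,m_i^3K_1(\beta m_i)}{8\pi^2B\beta}.\tag{2}$$

Note that $\Theta\equiv4B\varphi$ is the trace anomaly of the ideal hadron gas and does not depend on $B$. The critical surface is $\varphi=\varphi_0\equiv\ln4-1$, where $G=\ln2$. The physical solution of (1) has a square-root branch point there, and its expansion is [5,19]

$$G(\varphi)=\sum_{n\ge1}c_n\varphi^n,\qquad c_1=1,\quad c_n>0,\quad c_n\sim{\rm const}\cdot\varphi_0^{-n}n^{-3/2}.\tag{3}$$

Its derivative is $G'=1/(2-e^G)$.

The function $\varphi$ is the Laplace transform of the Lorentz invariant measure

$$\omega(d\xi)=\frac{g_im_i^2}{4B(2\pi)^3}\,\frac{d^3p}{E}$$

on one-hadron states $\xi=(i,\vec p\,)$. By (3), the fireball spectrum is the sum of the convolution powers of $\omega$ with coefficients $c_n$. A fireball is thus a sequence $F=(\xi_1,\dots,\xi_n)$ of input hadrons, with total energy $E_F$ and invariant mass $M_F$. In a free volume $\Delta$ it has the weight

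$$\mu(dF)=4B\Delta\,c_n\,\frac{E_F}{M_F^2}\;\omega(d\xi_1)\cdots\omega(d\xi_n).\tag{4}$$

A gas of $N$ fireballs has the weight $\mu(dF_1)\cdots\mu(dF_N)/N!$. For $\varphi\le\varphi_0$ this gives the partition function of [8] (see Appendix A):

$$f(\beta,\alpha)\equiv\frac{\ln Z}{\Delta}=\frac{4B}{\beta^3}\int_\beta^\infty x^3\,G(\varphi(x,\alpha))\,dx .\tag{5}$$

The primary multiplicity $N_i$ counts the hadrons of type $i$ in all fireballs, before resonance decays. This is again the prescription of [8].

The series (3) diverges for $\varphi>\varphi_0$, but the weights (4) are meaningful at any finite energy. We therefore fix the total charges exactly, at an integer combination $\mathbf Q_\Delta$ of the $q_i$. We confine the total energy to $[E_\Delta-\delta,E_\Delta]$, with $\delta>0$ fixed. The volume correction of [6] is then exact, since $\Delta=V-E/4B$ is determined by the energy. As in [8], $\beta$ is the variable conjugate to the energy at fixed $\Delta$.

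Let $\Delta\to\infty$ with $(E_\Delta,\mathbf Q_\Delta)/\Delta\to u=(\varepsilon,\rho)$. We call $u$ *admissible* if it lies in the interior of the convex cone generated by the vectors $(E,q_i)$ with $E\ge m_i$. This excludes only kinematically impossible or marginal densities. We write $\nabla=(-\partial_\beta,\partial_\alpha)$.

**Result 1.** *Let $u$ be admissible.*

*(a) There is exactly one set $(\beta,\alpha,\kappa)$ such that*

$$u=\nabla f+4B\kappa\,\nabla\varphi,\qquad \varphi\le\varphi_0,\quad\kappa\ge0,\quad\kappa\,(\varphi_0-\varphi)=0.\tag{6}$$

*The pair $(\beta,\alpha)$ minimises the convex function $f+\beta\varepsilon-\alpha\cdot\rho$ on the convex domain $\varphi\le\varphi_0$, and the minimum is the entropy per unit free volume. Every set obeying the last three conditions in (6) arises from an admissible $u$.*

*(b) In probability and in the mean, $N_i/\Delta$ tends to*

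$$n_i=\frac{g_i\lambda_im_i^3}{2\pi^2\beta^3}\left[\int_\beta^\infty x^2K_1(m_ix)\,G'(\varphi(x,\alpha))\,dx+\kappa\,\beta^2K_1(m_i\beta)\right].\tag{7}$$

*(c) With probability tending to one, the fireball with the most hadrons contains $4B\Delta\kappa\varphi_i+o(\Delta)$ hadrons of each type $i$ and has energy $4B\Delta\kappa|\partial_\beta\varphi|+o(\Delta)$. Every other fireball contains $o(\Delta)$ hadrons.*

For $\kappa=0$, eq. (7) is the multiplicity formula of [8,9]. The region beyond the surface is $\kappa>0$. There the temperature and fugacities stay on the critical surface, and the excess energy and charges reside in a single fireball. Within the model this continuation involves no choice and no new constant.

The condition $\langle S\rangle=0$ now reads

$$\int_\beta^\infty x^3\,G'(\varphi)\,\frac{\partial\varphi}{\partial\lambda_s}\,dx+\kappa\,\beta^3\,\frac{\partial\varphi}{\partial\lambda_s}(\beta,\alpha)=0,\tag{8}$$

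where $\lambda_s$ is the strange quark fugacity. The gas and the large fireball need not be neutral separately.

From (5) and (6) we also have $\varepsilon=3f/\beta+4BG+4B\kappa|\partial_\beta\varphi|$. On or beyond the surface, therefore, $\varepsilon>4B\ln2$, that is

$$\frac EV>\frac{4B\ln2}{1+\ln2}.$$

For $B^{1/4}=235$ MeV this threshold is $0.65$ GeV/fm$^3$, for any input list and any fugacities.

## 3. Methodology for Locating the Source

We now treat $B$ as unknown and hold the fugacities fixed. By (7), the reduced yield $N_i/(g_i\lambda_i)$ depends on the species only through its mass. It equals $y(m_i)$, where

$$y(m)=C\,m^3\int x^2K_1(mx)\,\nu(dx),\qquad C=\frac{\Delta}{2\pi^2\beta^3}.\tag{9}$$

It is convenient to combine $B$ and $\kappa$ into one variable,

$$\zeta=\frac{\varphi(\beta)}{\varphi_0}+\frac\kappa\beta .$$

The source is inside, on or beyond the surface according as $\zeta<1$, $\zeta=1$ or $\zeta>1$. With $\bar\zeta=\min(\zeta,1)$, the measure in (9) is

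$$\nu_{\beta,\zeta}(dx)=G'\!\left(\bar\zeta\,\varphi_0\frac{\Theta(x)}{\Theta(\beta)}\right)1_{x>\beta}\,dx+(\zeta-\bar\zeta)\,\beta\,\delta_\beta(dx),\tag{10}$$

and $B=\Theta(\beta)/(4\varphi_0\bar\zeta)$. A *state* is a triple of positive numbers $(C,\beta,\zeta)$. It fixes $\Delta$, $T$, $B$ and $\kappa$, and conversely.

We compare states with the three laws of Table 1. None of them involves $B$ or the input list. Law I is the ideal gas, reached as $\zeta\to0$. Law F, reached as $\zeta\to\infty$, describes an isolated heavy fireball, a case that belongs to the classical theory [13]. Law H will bound the hadronic phase.

| Law | Measure on $x\ge\beta$ | $y(m)$, up to a constant | Form for $m\gg T$ |
|---|---|---|---|
| I | $dx$ | $m^2K_2(\beta m)$ | $m^{3/2}e^{-\beta m}$ |
| H | $(x^2-\beta^2)^{-1/2}dx$ | $m(1+\beta m)e^{-\beta m}$ | $m^{2}e^{-\beta m}$ |
| F | $\delta_\beta$ | $m^3K_1(\beta m)$ | $m^{5/2}e^{-\beta m}$ |

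*Table 1. The three reference laws.*

Take two hadrons with masses $m_1<m_2$ and reduced yields $y_1>y_2>0$. Exactly one curve of each law passes through these two points. We call the curves $y^I,y^H,y^F$ and their inverse temperatures $\beta_I,\beta_H,\beta_F$.

**Result 2.** *Fix the input list and the fugacities, and let $m_3>m_2$. A state with reduced yields $y_1,y_2,y_3$ exists if and only if*

$$y^F(m_3)<y_3<y^I(m_3),\tag{11}$$

*and it is then unique. It is obtained as follows. For each $\beta\in(\beta_I,\beta_F)$, the equation $y(m_2)/y(m_1)=y_2/y_1$ has exactly one root $\zeta(\beta)$, its left side being strictly increasing in $\zeta$. Along this family, normalised to $y_1$, the predicted $y(m_3)$ decreases strictly and continuously from $y^I(m_3)$ to $y^F(m_3)$.*

Three primary yields thus determine both the bag constant and the position of the source. Only two monotone equations in one variable have to be solved, and no starting point or grid search near the surface is needed.

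**Result 3.** *For any input list and fugacities, every state through the two given points obeys, for $m<m_1$ and for $m>m_2$,*

$$y^F(m)<y(m)<y^I(m).\tag{12}$$

*If the state lies inside or on the critical surface, it obeys the stronger bounds*

$$y^F(m)<y^H(m)<y(m)<y^I(m).\tag{13}$$

*For $m_1<m<m_2$ all these inequalities are reversed. Moreover, at fixed temperature and fugacities, $y(m')/y(m)$ is strictly increasing in $\zeta$ whenever $m'>m$.*

Eq. (13) gives a test which needs no fit. Solve

$$\frac{y_2}{y_1}=\frac{m_2(1+\beta_Hm_2)}{m_1(1+\beta_Hm_1)}\,e^{-\beta_H(m_2-m_1)}$$

for $\beta_H$. If

$$\frac{y_3}{y_2}\le\frac{m_3(1+\beta_Hm_3)}{m_2(1+\beta_Hm_2)}\,e^{-\beta_H(m_3-m_2)},\tag{14}$$

then no state inside or on the surface reproduces the yields, **for any bag constant and any input list**. The test is not empty: by Result 2, every $y_3$ between $y^F(m_3)$ and $y^H(m_3)$ is realised by a state, which must have $\kappa>0$.

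The fugacities of baryon number, strangeness and charge follow from primary particle to antiparticle ratios, in which $y(m)$ cancels. If the three hadrons have the same $|s|$, the common power of $\gamma_s$ is absorbed in $C$. The test (14) is then independent of $\gamma_s$ as well.

A fourth hadron, whose $|s|$ differs by $k$, measures $\gamma_s^k\,y(m_4)$. Since $y(m_4)$ lies between $y^I(m_4)$ and $y^F(m_4)$, this brackets $\gamma_s$ independently of $B$. The bracket closes as $m_4$ approaches $m_1$ or $m_2$.

## 4. Implications for the Experimental Data

### 4.1. The location of the $S+S$ source

Measured multiplicities are $N_i+\sum_jb_{ij}N_j$, with branching ratios $b_{ij}\ge0$. With (7) and (8), the $\chi^2$ function of [8] is defined on both sides of the surface. The question of a crossing becomes the ordinary statistical question of whether $\kappa>0$.

Raising $T_0$, as in case B of [8], does not give access to this region. At equal fugacities, Result 2 shows that a state inside a displaced surface and a state with $\kappa>0$ cannot share three primary yields.

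The published fits already limit what the NA35 data can establish. Without pions, the best state with $\kappa=0$ and $B^{1/4}=235$ MeV has $\chi^2=3.06$ (Table 3 of [8]). Freeing $\kappa$ can lower $\chi^2$ by at most this amount, which corresponds to $1.75$ standard deviations. These data therefore do not establish a crossing.

The precision required for (14) can be estimated from the last column of Table 1. In that approximation

$$\frac{y^H(m_3)}{y^I(m_3)}\simeq\frac{y^F(m_3)}{y^H(m_3)}\simeq e^{-\ell/2},\qquad \ell=\frac{m_3-m_2}{m_2-m_1}\ln\frac{m_2}{m_1}-\ln\frac{m_3}{m_2}.$$

For $K$, $\Lambda$ and $\Lambda(1520)$, all with $|s|=1$, one has $\ell\simeq0.22$. The estimate is rough, since the kaon is not very heavy. It indicates windows of order ten per cent, so primary yields are needed to a few per cent.

### 4.2. The pion excess

In [8] the $4\pi$ fit without pions gives about 71 negative hadrons against $98\pm3$ observed, and the difference is associated with the crossing. Result 3 fixes the sign of the effect that a crossing has within the model.

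At fixed temperature and fugacities, increasing $\kappa$ lowers the ratio of primary pions to every heavier hadron. If instead the reduced yields of two heavier hadrons are held fixed, (12) shows that every state has fewer primary pions than the ideal gas. It also has fewer of every resonance with mass above $m_2$. Only species with masses between $m_1$ and $m_2$ can be enhanced, and never above $y^F$.

The bootstrap signature of a crossing is therefore a *deficit* of primary pions. Since $b_{ij}\ge0$, these bounds can be summed term by term into bounds on any final multiplicity which do not involve $B$. The net change of the final pion number depends on the decay table, and we have not evaluated it. An excess produced by physics outside the model, such as an entropy-rich quark phase, is not excluded.

## 5. Assessments and Conclusions

We have solved the S-SBM at all admissible densities. The region left undescribed in [8-10] is a mixture of the critical hadron gas with one macroscopic fireball, and its multiplicities are given by (7). The position of a source, which previously followed from an assumed bag constant, is determined together with that constant by three primary yields. The inequality (14) certifies a crossing with no reference to the bag constant or to the input spectrum.

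The results have the following limits.

- They hold in the thermodynamic limit and with Boltzmann statistics.
- Uniqueness is proved for primary yields at given fugacities. We have not proved it for yields that include feed-down, and for an unknown $\gamma_s$ we give only a bracket.
- The test (14) is sufficient for a crossing but not necessary. The complete decision is provided by Result 2, which uses the input list.
- The surface is that of the bootstrap model. In QCD the transition at vanishing baryon density is a crossover [20].

The natural next step is a fit of (7) and (8) to present data, with $\zeta$ as a free parameter.

## Appendix A

Here we prove parts (a) and (b) of Result 1. We write $t=(-\beta,\alpha)$, denote by $X$ the vector of energy and charges, and set $\mathcal D=\{t:\varphi\le\varphi_0\}$.

**The partition function.** The convolution powers of $\omega$ are Lorentz invariant, so they are superpositions of mass shells. On a shell of mass $M$,

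$$\int e^{-xE}\frac{d^3p}{E}=\frac{4\pi M}{x}K_1(xM),$$

$$\int \frac{E}{M^2}\,e^{-\beta E}\frac{d^3p}{E}=\frac{4\pi}{\beta}K_2(\beta M)=\frac1{\beta^3}\int_\beta^\infty x^3\,\frac{4\pi M}{x}K_1(xM)\,dx.$$

Applying this to $\ln Z=\int e^{t\cdot X}\mu(dF)$ gives (5). The argument allows an independent fugacity for each species. Differentiating with respect to $\ln\lambda_i$ gives the grand canonical density $n_i^0$, which is (7) with $\kappa=0$. The grand canonical energy density is $\varepsilon^0=3f/\beta+4BG$.

Since $\varphi_i(\beta+v)\le e^{-m_0v}\varphi_i(\beta)$ for $v>0$, we have on $\mathcal D$

$$G'(\varphi(\beta+v))\le G'(\varphi_0e^{-m_0v})=O(1+v^{-1/2}).\tag{15}$$

By dominated convergence, $f$, $n_i^0$ and $\varepsilon^0$ are finite and continuous up to the critical surface. Convexity places $f(t')-f(t)$ between $\nabla f(t)\cdot(t'-t)$ and $\nabla f(t')\cdot(t'-t)$. Hence, for $t,t'\in\mathcal D$,

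$$f(t')-f(t)=\nabla f(t)\cdot(t'-t)+o(|t'-t|).\tag{16}$$

This also holds with independent species fugacities.

**The minimum.** Both $f$ and $\varphi$ are Laplace transforms of positive measures whose supports span the space, so they are strictly convex. The domain $\mathcal D$ is convex, and it is closed because $\varphi\to\infty$ as $\beta\to0$.

Suppose that $t$ goes to infinity within $\mathcal D$, with $t/|t|\to e$. Then $e\cdot(E,q_i)\le0$ for all one-hadron vectors, since otherwise $\varphi$ would diverge. As $u$ is admissible, $e\cdot u<0$, and so $f-t\cdot u\to+\infty$. A unique minimum therefore exists. The boundary of $\mathcal D$ is smooth, with outward normal $\nabla\varphi\neq0$. By (16) and convexity, (6) is necessary and sufficient for a minimum.

Conversely, $\nabla f+4B\kappa\nabla\varphi$ is an integral of all the one-hadron vectors with positive weights. It cannot lie on a supporting plane of the cone, and so it is admissible.

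**The probability of the constraint.** Let $t$ be the minimum and $P_t$ the grand canonical measure. Under $P_t$ the fireballs form a Poisson process of intensity $e^{t\cdot X}\mu$. Let $\mathcal A$ be the event that the energy and charges have the prescribed values. We claim that

$$P_t(\mathcal A)\ge e^{-o(\Delta)}.\tag{17}$$

By the law of large numbers, $X/\Delta\to\nabla f$ under $P_t$. If $\kappa>0$, put $n=\lfloor4B\kappa\varphi_0\Delta\rfloor$. The intensity of $n$-hadron fireballs is $4B\Delta c_n\varphi_0^nE_F/M_F^2$ times the distribution of $n$ independent hadrons, each with mean $\nabla\varphi/\varphi_0$. We use (3) and

$$\frac1{E_F}\le\frac{E_F}{M_F^2}\le\frac{E_F}{(nm_0)^2}.\tag{18}$$

The total intensity of these fireballs is then $O(\Delta^{-3/2})$. Those with $X=4B\Delta\kappa\nabla\varphi+o(\Delta)$ have intensity at least ${\rm const}\cdot\Delta^{-3/2}$. With a probability of this order, exactly one $n$-hadron fireball is present, it is of this kind, and the other composite fireballs have their typical totals up to $o(\Delta)$. If $\kappa=0$ we require only typical totals.

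What remains must be supplied by the one-hadron fireballs, and it differs from their mean contribution by $o(\Delta)$. They are independent of the rest, and their numbers are Poisson variables with means $a_i\Delta$, $a_i>0$. Any vector of the lattice generated by the $q_i$ is an integer combination of the $q_i$ with coefficients bounded by a constant times its length. The charges can therefore be matched exactly by numbers $a_i\Delta+o(\Delta)$.

Now fix a small $\eta>0$ and lower the number of $\pi^0$ by $\lfloor\eta\Delta\rfloor$, which leaves the charges unchanged. These particle numbers have probability at least $e^{-O(\eta)\Delta-o(\Delta)}$. With probability tending to one, all hadrons except one $\pi^0$ leave an energy deficit $\eta\bar E\Delta+o(\Delta)$, where $\bar E$ is the mean $\pi^0$ energy. The last $\pi^0$ fills the deficit to within $\delta$ with probability at least $e^{-\beta\eta\bar E\Delta-o(\Delta)}$. Since $\eta$ is arbitrary, (17) follows.

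On $\mathcal A$ the factor $e^{t\cdot X}$ varies by at most $e^{\beta\delta}$. The total weight of $\mathcal A$ is thus $\exp[\Delta(f-t\cdot u)+o(\Delta)]$, which completes part (a). In addition, the microcanonical probability of any event $\mathcal E$ obeys

$$P_{mc}(\mathcal E)\le e^{o(\Delta)}\,P_t(\mathcal E\cap\mathcal A).\tag{19}$$

**The multiplicities.** Multiply $\lambda_i$ by $e^\theta$ and shift $\beta$ by the amount $v$ that keeps $\varphi$ unchanged. Then $v=\theta\varphi_i/|\partial_\beta\varphi|+O(\theta^2)$, and (16) gives

$$\langle e^{\theta N_i-vE}\rangle_t=\exp\{\Delta[\theta n_i^0-v\varepsilon^0+o(\theta)]\}.$$

On $\mathcal A$ we have $E=\Delta(\varepsilon^0+4B\kappa|\partial_\beta\varphi|)+o(\Delta)$. Put $n_i=n_i^0+4B\kappa\varphi_i$, which is (7). Markov's inequality and (19) give

$$P_{mc}\big(\theta(N_i-\Delta n_i)\ge|\theta|\eta\Delta\big)\le\exp\{-\Delta[\,|\theta|\eta+o(\theta)]+o(\Delta)\}.$$

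Taking $\theta$ small and of either sign proves convergence in probability. Convergence in the mean follows from $N_i\le E/m_0$.

## Appendix B

We prove part (c) of Result 1 by a merging argument, a standard device for random partitions. Call a fireball with $n$ hadrons *hot* if $E_F>e_*n$, and *cold* otherwise. The constant $e_*$ is chosen below.

**Small fireballs.** Fix $L$. Under $P_t$, the energy and the hadron numbers carried by fireballs with $n\le L$ are compound Poisson sums with finite exponential moments near the origin. Deviations of order $\Delta$ from their means are exponentially unlikely, and by (19) the same holds under $P_{mc}$. As $L\to\infty$ their means per unit $\Delta$ tend to $\varepsilon^0$ and $n_i^0$.

By Appendix A, the fireballs with $n>L$ therefore carry the amounts stated in (c). The error is at most $r_L\Delta+o(\Delta)$, where $r_L\to0$.

**Hot fireballs.** Let $Y$ be their total energy. Using $E_F/M_F^2\le{\rm const}\cdot e^{\beta E_F/8}$ and $E_F>e_*n$, we find

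$$\frac1\Delta\ln\langle e^{\beta Y/4}\rangle_t\le{\rm const}\sum_nc_n\left[e^{-\beta e_*/8}\,\varphi(\beta/2,\alpha)\right]^n.$$

The right side tends to zero as $e_*\to\infty$. Given $\eta>0$, we can thus choose $e_*$ so that $Y>\eta\Delta$ is exponentially unlikely under $P_t$, and hence under $P_{mc}$. Hot fireballs contain at most $Y/m_0$ hadrons.

**Cold fireballs.** Let $F$ and $F'$ be cold, with $n\le n'$ hadrons, and let $F''$ be their concatenation, which is also cold. Write $h=E/M^2$. By (4),

$$\mu(dF)\,\mu(dF')=4B\Delta\,\frac{c_nc_{n'}}{c_{n+n'}}\,\frac{h(F)h(F')}{h(F'')}\,\mu(dF'').$$

By (3), the ratio of coefficients is at most ${\rm const}\cdot n^{-3/2}$. By (18), the ratio of the $h$'s is at most $2e_*^3/(nm_0^4)$. Hence

$$\mu(dF)\,\mu(dF')\le A\,\Delta\,n^{-5/2}\,\mu(dF''),\tag{20}$$

where $A$ depends on $e_*$ but not on $n$, $n'$ or $\Delta$.

Set aside one cold fireball $F'$ with the greatest number of hadrons, and let $R_n$ count the other cold fireballs with $n$ hadrons. Merge one of them, $F$, with $F'$. The new configuration is still in $\mathcal A$, and $F''$ is its unique largest cold fireball. The old configuration, with its marked pair, is recovered by splitting off the first $n$ hadrons of $F''$.

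Marking an ordered pair among $N$ fireballs turns $1/N!$ into $1/(N-2)!$. Marking one among the $N-1$ fireballs of the new configuration gives the same factor. Integrating (20) over $\mathcal A$ therefore yields

$$\langle R_n\rangle_{mc}\le A\,\Delta\,n^{-5/2}.$$

Apart from the largest one, cold fireballs with $n>L$ thus contain on average $O(\Delta L^{-1/2})$ hadrons, and their energy is at most $e_*$ times this number.

Let $\Delta\to\infty$, then $L\to\infty$, and then $\eta\to0$. Up to an arbitrarily small multiple of $\Delta$, the whole excess is in the largest cold fireball, and no other fireball is macroscopic. This proves (c).

## Appendix C

Here we prove Results 2 and 3.

**A rule of signs.** A signed measure $\sigma$ on $[\beta,\infty)$ has at most $j$ sign changes if this half-line splits into $j+1$ consecutive intervals, single points being allowed, on each of which $\sigma$ has one sign. For such a $\sigma\ne0$, of at most polynomial growth, put

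$$D(m)=\int x^2K_1(mx)\,\sigma(dx).$$

*Then $D$ has at most $j$ positive zeros, counted with multiplicity. For large $m$ it has the sign of $\sigma$ on the first interval where $\sigma$ does not vanish.*

The second statement follows from $K_1(mx')/K_1(mx)\to0$ for $x'>x$. For the first we use Laguerre's rule [17]: a Laplace transform has no more zeros than its measure has sign changes. Indeed, multiplying the transform by $e^{as}$, with $a$ at a sign change, and differentiating removes one sign change and at most one zero. The representation

$$K_1(mx)=\frac m{4x}\int_0^\infty e^{-x^2s}\,e^{-m^2/4s}\,\frac{ds}{s^2}$$

gives

$$\frac{D(m)}m=\int_0^\infty e^{-m^2v}\,\mathcal L\!\left(\frac1{4v}\right)dv,\qquad\mathcal L(s)=\int x\,e^{-x^2s}\,\sigma(dx).$$

Two applications of Laguerre's rule prove the statement.

We shall use two consequences.

(i) If, for every $c>0$, $\nu-c\nu'$ is non-zero and has either one sign or the pattern $(+,-)$, then $y/y'$ is strictly increasing in $m$. It takes each value at most once, and it does so from below.

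(ii) Suppose the difference of two normalised measures starts positive and has at most two sign changes, and the two curves meet at $m_1$ and $m_2$. These are then simple zeros and the only ones. The first curve lies above the second outside $[m_1,m_2]$, and below it inside.

**Equal temperatures.** Since $G'$ is a power series with positive coefficients, $\ln G'$ is strictly convex in $\ln\varphi$. As $\Theta(x)$ is strictly decreasing, it follows that

$$\frac{G'(a\Theta(x))}{G'(a'\Theta(x))}\ \text{ is strictly decreasing in }x\text{ for }a>a'\ge0.\tag{21}$$

We include laws I and F as $\zeta=0$ and $\zeta=\infty$. Let $\zeta>\zeta'$ and consider $\nu_{\beta,\zeta}-c\,\nu_{\beta,\zeta'}$.

- If $\zeta'<1$, it has one sign or the pattern $(+,-)$ by (21), since any atom at $\beta$ is positive.
- If $1\le\zeta'<\zeta<\infty$, the two densities coincide. The difference is positive for $c\le1$, and negative away from the atom for $c>1$.
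- If $\zeta=\infty$, it is negative away from the atom.

By (i), $y(m')/y(m)$ is strictly increasing in $\zeta$ for $m'>m$. This is the last statement of Result 3.

**Different temperatures.** Let $\beta<\beta'$ and consider $\nu_{\beta,\zeta}-c\,\nu_{\beta',\zeta'}$. It is positive on $[\beta,\beta')$. By (21) it changes sign at most once on $(\beta',\infty)$.

If $1<\zeta'<\infty$ there is a negative atom at $\beta'$. In that case the second density diverges at $\beta'$ while the first is finite, so the difference is also negative just to the right of the atom. If either measure is a pure atom, the pattern is $(+,-)$ or $(+,-,+)$.

There are thus at most two sign changes in every case. By (ii), *of two curves through the same two points, the hotter one is higher outside $[m_1,m_2]$ and lower inside.*

**Proof of Result 2 and of (12).** Put $R(\beta,\zeta)=y(m_2)/y(m_1)$. By (15), after dividing $\nu$ by $\max(\zeta,1)$, this function is continuous for $\beta>0$ and $0\le\zeta\le\infty$. It is strictly increasing in $\zeta$.

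By (i), $R(\beta,0)$ and $R(\beta,\infty)$ are strictly decreasing in $\beta$. They tend to $0$ as $\beta\to\infty$, and to $1$ and $(m_2/m_1)^2$ respectively as $\beta\to0$. Hence $\beta_I$ and $\beta_F$ exist, are unique and satisfy $\beta_I<\beta_F$.

The equation $R=y_2/y_1$ has a root $0<\zeta<\infty$ exactly when $\beta_I<\beta<\beta_F$, and the root is unique. The function $\zeta(\beta)$ has a closed graph in the compact set $[\beta_I,\beta_F]\times[0,\infty]$, so it is continuous, with end values $0$ and $\infty$. Along this family $y(m)$ is continuous in $\beta$. By the preceding comparison it is strictly decreasing in $\beta$ for $m$ outside $[m_1,m_2]$, and strictly increasing for $m$ inside. This proves Result 2 and (12).

**Proof of (13).** Differentiating the standard integral

$$\int_\beta^\infty\frac{xK_0(mx)}{\sqrt{x^2-\beta^2}}\,dx=\frac\pi{2m}e^{-m\beta}$$

with respect to $m$ gives law H of Table 1. Its ratio $y(m_2)/y(m_1)$ decreases strictly in $\beta$, from $m_2/m_1$ to $0$. Hence $\beta_H$ exists and is unique.

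Let $\zeta\le1$ and $w(x)=G'(\varphi(x))$. The function $U(\varphi)=1/G'(\varphi)^2=(2-e^G)^2$ satisfies

$$U'=-2e^G<0,\qquad U''=-2e^GG'<0.$$

Since $\varphi(x)$ is convex, $1/w^2=U(\varphi(x))$ is concave on $[\beta,\infty)$, and it is non-negative. Therefore $(x-\beta)w^2$ is non-decreasing. For any $\beta'\ge\beta$,

$$(x^2-\beta'^2)\,w^2=(x+\beta')\cdot\frac{x-\beta'}{x-\beta}\cdot(x-\beta)w^2\tag{22}$$

is then strictly increasing on $x>\beta'$.

Take first $\beta'=\beta$. By (22) and (i), law H has a larger ratio $y(m_2)/y(m_1)$ than the state at the same temperature. Hence $\beta_H>\beta$.

Take next $\beta'=\beta_H$. The measure of the state minus that of $y^H$ is positive on $(\beta,\beta_H)$, and by (22) it changes sign at most once beyond $\beta_H$. By (ii), $y>y^H$ outside $[m_1,m_2]$ and $y<y^H$ inside.

Finally, (i) shows that law F has a larger ratio than law H at equal temperature, so $\beta_F>\beta_H$. The measure of $y^H$ minus that of $y^F$ has the pattern $(+,-,+)$, and (ii) gives the remaining inequality. This completes the proof of Result 3.
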